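# Extending the complex structure of a closed $(n,0)$-form across its zeros

Claude

*Autonomous unpublished manuscript*

**Abstract.** A closed parascalar $(n,0)$-form compatible with a Riemannian metric induces a $\mathbb Z_2$-complex structure away from its zeros. Cao proved that this structure extends across the zeros on smooth $4$-manifolds, proved the analogue for coclosed $(2,0)$-forms on quaternion-Kähler manifolds, and found a counterexample in complex dimension $4$. We prove that on every smooth Riemannian $2n$-manifold the structure extends outside a closed set of real codimension $4$, and that it extends everywhere if $n\le3$. Both statements are sharp. In the quaternionic case we remove the holonomy and smoothness assumptions from the extension statement. On a $4$-manifold, a Lipschitz metric and a bounded connection suffice.

## 1 Introduction

A bundle-valued form that looks pointwise like a scalar $(n,0)$-form determines a complex structure, up to sign, wherever it is nonzero. Cao [Cao26] calls such forms *parascalar*. The main theorem of that paper [Cao26, Theorem 3.2] concerns a nontrivial coclosed parascalar $(2,0)$-form on a smooth oriented Riemannian $4$-manifold or a quaternion-Kähler manifold. It says that the induced structure extends smoothly over the zero locus. The paper leaves open whether extension holds in complex dimension $3$, and whether finite differentiability suffices for its main theorem. We answer both questions.

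### Case of general even-dimensional manifolds

*(⇒ Section 3)*

**Theorem** (informal). *The $\mathbb Z_2$-complex structure induced by a nontrivial closed parascalar $(n,0)$-form, compatible with an arbitrary smooth metric, extends smoothly outside a closed set of codimension $4$. For $n\le3$ it extends to the whole manifold.* (⇒ Theorem 3.1)

Together with Cao's counterexample, this determines exactly the dimensions in which extension always holds. The proof has two independent parts. An algebraic argument locates the singularities of the Taylor series of the complex structure. A unique continuation argument along a family of holomorphic discs then shows that a point which is regular for the Taylor series is actually regular.

Away from the zeros, the link between closed null forms and integrability is the Mariot–Robinson theorem, generalised in [HM88]. Related extension problems were studied for harmonic morphisms from $4$-manifolds [Woo92, Vil03, MV13], and for orthogonal complex structures on flat $\mathbb R^4$ and $\mathbb R^6$ [SV09, BSV11]. Caniato [Can26] recently obtained a codimension-$4$ bound for the singular sets of weakly pseudoholomorphic maps into projective varieties. His domain has a smooth almost complex structure, whereas here the structure of the domain is itself the singular object.

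### Four-dimensional case, or quaternionic case

*(⇒ Section 4)*

**Theorem** (informal). *Cao's theorem holds on $4$-manifolds with a Lipschitz metric and a bounded connection. Its extension statement holds on every almost quaternion-Hermitian manifold of class $C^{1,1}$ with a Lipschitz connection. The extension is as regular as the underlying geometric structure.* (⇒ Theorem 4.1)

The proof in [Cao26] needs more derivatives as the vanishing order of the form increases. We replace that step by a reverse Poincaré inequality and a blow-up.

### Implications for Vafa–Witten equation

*(⇒ Section 5)*

The obstruction to parascalar solutions found in [Cao26] persists for rough metrics, and it has a counterpart in real dimension $6$.

## 2 Parascalar forms and $\mathbb Z_2$-complex structures

Throughout, $M$ is connected, $V\to M$ is a real vector bundle with inner product, and $A$ is a compatible connection. Inner products are extended complex-bilinearly. A *$\mathbb Z_2$-almost complex structure* is an almost complex structure given locally up to sign. It is a *$\mathbb Z_2$-complex structure* if it is integrable. A function is *flat* at a point if it vanishes there to infinite order.

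The following is a restatement of [Cao26, Definition 4.1].

**Definition 2.1.** Let $(M,g)$ have dimension $2n\ge4$. A form $a\in\Omega^n(V)$ is a *compatible parascalar $(n,0)$-form* if at each point
$$a=\Omega+\bar\Omega,\qquad \Omega=v\otimes\Theta,$$
where $v\in V\otimes\mathbb C$ satisfies $\langle v,v\rangle=0$, and $\Theta$ spans $\Lambda^{n,0}$ for some orthogonal complex structure $J$.

We write $Z$ for the zero locus of $a$. Off $Z$, the span of $v,\bar v$ contains exactly two null lines, and $\langle a,\bar v\rangle=|v|^2\Theta$. Hence $a$ determines $(\Omega,J)$ up to replacement by $(\bar\Omega,-J)$. The resulting $\mathbb Z_2$-almost complex structure is denoted by $\tilde J_a$.

The parascalar tensors at a point form a cone over one orbit of a compact group. This cone is therefore closed. Away from its vertex, $\Omega$ and $J$ are locally smooth functions of $a$, homogeneous of degrees $1$ and $0$.

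## 3 Case of general even-dimensional manifolds

### 3.1 Introduction

All data in this section are smooth. The main result is

**Theorem 3.1.** *Let $(M,g)$ be a Riemannian manifold of dimension $2n\ge4$. Let $a\not\equiv0$ be a compatible parascalar $(n,0)$-form with $\mathrm d_Aa=0$. Then $\tilde J_a$ extends uniquely to a smooth compatible $\mathbb Z_2$-complex structure on $M\setminus S$, where $S\subset Z$ is closed and is contained in a countable union of smooth submanifolds of codimension $4$. If $n\le3$, then $S=\varnothing$.*

**Organisation of section.** In subsection 3.2 we define $\Omega$ smoothly across $Z$. Subsection 3.3 records its equations in a frame. The algebraic part of the proof is subsection 3.4, and the analytic part is subsection 3.5. They are combined in subsection 3.6. Sharpness is discussed in subsection 3.7.

### 3.2 First step of proof: $\Omega$ near the zero locus

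**Lemma 3.2.** *Off $Z$, $J$ is integrable and $\mathrm d_A\Omega=0=\mathrm d_A^*\Omega$. Every zero of $a$ has finite order.*

*Proof.* Since $\bar v$ is null, pairing $\mathrm d_Aa=0$ with $\bar v$ gives
$$|v|^2\mathrm d\Theta=-\langle\nabla^Av,\bar v\rangle\wedge\Theta.$$
Thus $J$ is integrable (cf. [Cao26, §4]). The forms $\mathrm d_A\Omega$ and $\mathrm d_A\bar\Omega$ have types $(n,1)$ and $(1,n)$, so both vanish. The Hodge star multiplies $\Theta$ by a locally constant factor, so $\mathrm d_A^*\Omega=0$.

It follows that $\mathrm d_A^*a$ vanishes off $Z$. It also vanishes in the interior of $Z$, and hence everywhere. The Weitzenböck formula and strong unique continuation [Aro57] give the last assertion. ∎

Let a smooth vector-valued function $b$ have a zero of finite order $d\ge1$ at $x$. Let $W\ni x$ be a submanifold, with ideal $\mathfrak w$ in the ring of formal power series at $x$. We call $b$ *equimultiple along $W$ at $x$* if its Taylor series has entries in $\mathfrak w^d$. This never happens for $W=M$.

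**Lemma 3.3.** *The zeros of finite order of $b$ on $W$ at which $b$ is not equimultiple along $W$ lie in a countable union of smooth hypersurfaces of $W$.*

*Proof.* At such a point $x$, some derivative of $b$ of order less than $d$ vanishes but is not flat along $W$. Hence some real component $\phi$ of a derivative of $b$ satisfies $\phi(x)=0$ and $\mathrm d(\phi|_W)(x)\ne0$. Using a countable atlas, there are only countably many such $\phi$. ∎

**Lemma 3.4.** *Over a coordinate ball $B$, $\tilde J_a$ lifts to a complex structure $J$ on $B\setminus Z$. The corresponding $\Omega$, extended by zero, is smooth and $\mathrm d_A$-closed on $B$.*

*Proof.* Suppose $a$ is equimultiple along $W$ at $x$. Its leading Taylor term $P$ is closed, coclosed and invariant under translation along $T_xW$. A nonzero constant form cannot be annihilated both by exterior and by interior multiplication with the same nonzero real covector. This excludes $\operatorname{codim}W=1$.

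If $\operatorname{codim}W=2$, harmonicity gives $P=\operatorname{Re}(z^d)b'+\operatorname{Im}(z^d)b$, where $z$ is a coordinate on the normal plane. If $P$ vanished at some $z\ne0$, a rotation would make $b'=0$, and the same observation would give $b=0$. So $P$ has no zeros off $T_xW$.

By three applications of Lemma 3.3, there are countably many submanifolds of codimension $2$ or $3$ with the following property. Each point of $Z$ lies either on one of codimension $3$, or on one of codimension $2$ along which $a$ is equimultiple at that point.

Span a loop in $B\setminus Z$ by a smooth disc. After a small generic translation, the disc is transverse to all these submanifolds. It then meets $Z$ in finitely many points. The monodromy of $\tilde J_a$ around each is that of $\tilde J_P$ along an ellipse centred at $0$. As observed in [Cao26, §3.6], $P(-y)=\pm P(y)$ makes this a loop traversed twice. Its monodromy is trivial, so the lift exists.

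Off $Z$ we have $|\nabla\Omega|\le C(|a|+|\nabla a|)$, so the zero extension is locally Lipschitz. It solves $\mathrm d_A\Omega=0=\mathrm d_A^*\Omega$ almost everywhere, and is therefore smooth. ∎

### 3.3 The equations in a frame

Fix $x_0\in Z$, local coordinates, and an orthonormal trivialisation of $V$. A *unitary frame* consists of complex vector fields $E_1,\dots,E_n$ with $g(E_j,E_k)=0$ and $g(E_j,\bar E_k)=\delta_{jk}$. Let $\theta^j,\bar\theta^j$ be the dual coframe. For a skew complex matrix $m$, put
$$L_j(m)=\bar E_j+\sum_km_{jk}E_k,\qquad \Theta(m)=\bigwedge_k\Big(\theta^k-\sum_jm_{jk}\bar\theta^j\Big).$$
The $L_j(m)$ span $T^{0,1}$ of an orthogonal complex structure, and $\Theta(m)$ spans its $\Lambda^{n,0}$. Every maximal isotropic subspace has this form in one of the $2^n$ frames obtained by exchanging some $E_j$ with $\bar E_j$. This remains true over any extension field of $\mathbb C$.

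If $m$ depends on $x$, the skew matrix with entries $-g(\nabla_{L_i}L_j,L_k)$ has the form
$$\tau_i(m)=\Gamma_i(x,m)-L_i(m)\,m.$$
Here $\Gamma_i$ is polynomial in $m$ and linear in the connection coefficients of the frame. The Nijenhuis tensor is a linear function of $\tau$. Conversely, integrability implies $\tau=0$ by the Koszul formula.

Let $f$ be the $V\otimes\mathbb C$-valued coefficient of $\theta^1\wedge\dots\wedge\theta^n$ in $\Omega$. Where $f\neq0$, we have $\Omega=f\otimes\Theta(\mu)$ for a skew matrix $\mu$. The product $f\otimes\mu$ is smooth everywhere, since its entries are coefficients of $\Omega$. With $L_j=L_j(\mu)$, we have
$$L_j\mu=\Gamma_j(x,\mu),\qquad L_jf+(\operatorname{div}L_j)f=B_j(x,\mu)f. \tag{1}$$
The divergence is that of the coordinate volume, and the matrices $B_j$ are smooth in $x$ and polynomial in $\mu$. To get the second equation, put $\beta=\bar\theta^1\wedge\dots\wedge\bar\theta^n$ and apply $\mathrm d_A$ to
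$$\iota_{L_j}(\Omega\wedge\beta)=(-1)^n\Omega\wedge\iota_{\bar E_j}\beta.$$

### 3.4 The Taylor series

Let $\mathcal O$ be the ring of complex formal power series at $x_0$, and $K$ its fraction field. Since $\Omega$ is not flat, $f$ is not flat in at least one of the $2^n$ frames. In any such frame, the identities above pass to Taylor series after clearing denominators. So they hold over $K$.

As $\mathcal O$ is factorial, the Taylor series of $\Omega$ factors as $v\otimes\Theta$. Here $v$ is a vector over $\mathcal O$, and $\Theta$ is a formal $n$-form whose coefficients have no common factor. Let $I$ be the ideal generated by these coefficients. Every prime containing $I$ has height at least $2$.

We write $k(\mathfrak p)$ for the residue field of a prime $\mathfrak p$, and use two standard facts [Mat86, §§15, 30].

- If $\mathfrak p\subset\mathcal O$ has height $c$, the differentials of its elements span a space of dimension $c$ over $k(\mathfrak p)$.
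- If $R\subset K$ is a finitely generated $\mathcal O$-algebra and the prime $\mathfrak q\subset R$ lies over $\mathfrak p$, then $\operatorname{ht}\mathfrak q+\operatorname{trdeg}_{k(\mathfrak p)}k(\mathfrak q)=\operatorname{ht}\mathfrak p$.

**Proposition 3.5.** *Let $\mathfrak w\supset I$ be prime. There is a prime $\mathfrak p$ with $I\subset\mathfrak p\subset\mathfrak w$, of height $c\geq2$, such that the differentials of its elements span a totally isotropic space over $k(\mathfrak p)$, and*
$$c-1\le\binom{n-c}{2}.$$

*Proof.* Choose a valuation ring of $K$ dominating $\mathcal O_{\mathfrak w}$. Reduce the isotropic subspace defined by $\Theta$ to its residue field, and choose a frame in which the reduction is a graph. Then all $\mu_{jk}$ lie in the valuation ring.

Put $R=\mathcal O[\mu_{jk}]$. We have $\Theta=\phi\,\Theta(\mu)$ with $\phi\in I$. Thus $IR=\phi R$ and $f=\phi v$. Choose a prime $\mathfrak q\subset R$ which is minimal over $\phi R$ and lies in the maximal ideal of the valuation ring. It has height $1$, and $\mathfrak p=\mathfrak q\cap\mathcal O$ lies between $I$ and $\mathfrak w$.

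By (1), the derivations $L_j$ preserve $R$. We claim that they preserve $\mathfrak q$.

Let $\mathcal M\subset K$ be the $R$-module generated by the Jacobian determinants of $2n$-tuples of elements of $R$. It is finitely generated and contains $1$. The operator $\mathcal L_j=L_j+\operatorname{div}L_j$ is the Lie derivative on top-degree forms, so it preserves $\mathcal M$. By (1), it also preserves the ideal $\mathfrak f\subset R$ generated by the components of $f$. Set
$$\mathfrak b=\{b\in R: b\mathcal M\subset\mathfrak f\}.$$
The identity $(L_jb)\psi=\mathcal L_j(b\psi)-b\mathcal L_j\psi$ shows that $L_j\mathfrak b\subset\mathfrak b$. Moreover $0\ne\mathfrak b\subset\mathfrak f\subset\mathfrak q$, so $\mathfrak q$ is minimal over $\mathfrak b$.

We now use a familiar property of differential ideals [Sei67]. For $\psi\in\mathfrak q$, some power $\psi^l$ lies in $\mathfrak bR_{\mathfrak q}$. Hence so does $L_j^l(\psi^l)$, which is congruent to $l!(L_j\psi)^l$ modulo $\mathfrak q$. This proves the claim.

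Consequently, for $\psi\in\mathfrak p$, the covector $\mathrm d\psi$ annihilates all $L_j$ over $k(\mathfrak q)$. So these covectors lie in $\Lambda^{1,0}$ and span a totally isotropic space of dimension $c$.

The equations $\mathrm d\psi(L_j)=0$ are affine-linear in $\mu$, with coefficients in $k(\mathfrak p)$. They prescribe the skew matrix $\mu$ on a $c$-dimensional subspace, which leaves $\binom{n-c}2$ parameters. As $\mu$ generates $k(\mathfrak q)$ over $k(\mathfrak p)$, we get
$$c-1=\operatorname{trdeg}_{k(\mathfrak p)}k(\mathfrak q)\le\binom{n-c}2.\qquad∎$$

**Corollary 3.6.** *Suppose $I\ne\mathcal O$. Then $n\ge4$, and $\Omega$ is not equimultiple at $x_0$ along any submanifold of codimension at most $3$.*

*Proof.* The inequality in Proposition 3.5 forces $n\ge c+2\ge4$.

Suppose $\Omega$ is equimultiple along $W=\{x_1=\dots=x_l=0\}$, with $l\le3$, and let $\mathfrak w=(x_1,\dots,x_l)$. The $\mathfrak w$-adic order is at most the order at $x_0$, and both orders are additive on $v\otimes\Theta$. They agree for $\Omega$, so they agree for $\Theta$. Hence $I\subset\mathfrak w$.

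Take $\mathfrak p$ from Proposition 3.5. Since $g(\mathrm dx_1,\mathrm dx_1)$ is a unit, $\mathfrak p\ne\mathfrak w$. Therefore $l=3$ and $\operatorname{ht}\mathfrak p=2$.

Let $y_\alpha$ be the other coordinates, and let $k=\operatorname{Frac}\mathbb C[[y]]$. The completion of $\mathcal O_{\mathfrak w}$ is $k[[x_1,x_2,x_3]]$. Normalise a branch of the curve defined there by $\mathfrak p$. This gives a finite extension $k'/k$ and series $x_i(t)\in tk'[[t]]$ such that $\psi\mapsto\psi(x(t),y)$ has kernel $\mathfrak p$.

The derivations $\partial_{y_\alpha}$ extend to $k'$, and then coefficientwise to $k'[[t]]$. Differentiating $\psi(x(t),y)=0$ shows that each $\mathrm d\psi$, $\psi\in\mathfrak p$, lies in the span of
$$\mathrm dx_i-\sum_\alpha\partial_{y_\alpha}x_i(t)\,\mathrm dy_\alpha\qquad(i=1,2,3).$$
Modulo $t$, the Gram matrix of these covectors is $(g^{ij}(0,y))_{i,j\le3}$, which is invertible. A nondegenerate quadratic space of dimension $3$ has no totally isotropic plane. This is a contradiction. ∎

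### 3.5 From the Taylor series to a smooth extension

**Proposition 3.7.** *If $I=\mathcal O$, then $J$ extends smoothly to a neighbourhood of $x_0$.*

Let $D\subset\mathbb C$ be the unit disc, and fix $\alpha\in(0,1)$. Let $\Pi$ project boundary values onto their nonnegative Fourier modes. The Cauchy transform $T$ satisfies $\partial_{\bar z}T=\mathrm{id}$ and $\Pi T=0$. Consequently
$$(\partial_{\bar z},\Pi):C^{k+1,\alpha}(\bar D)\longrightarrow C^{k,\alpha}(\bar D)\times\Pi C^{k+1,\alpha}(\partial D) \tag{2}$$
is an isomorphism for each $k\geq0$, and
$$\|\phi\|_{C^\alpha}\le C\big(\|\partial_{\bar z}\phi\|_{C^0}+\|\Pi\phi\|_{C^\alpha}\big). \tag{3}$$

We also need a division estimate. For smooth $\phi$ on $\bar D$ and $|c|\le\frac12$,
$$\|\phi\|_{C^k}\le C_k\|(z-c)\phi\|_{C^{k+1}}. \tag{4}$$
Indeed, the degree-$k$ Taylor polynomial of $(z-c)\phi$ at $c$ is divisible by $z-c$. The $j$-th derivatives of the remainder are bounded by $C\|(z-c)\phi\|_{C^{k+1}}|z-c|^{k+1-j}$. Dividing both parts by $z-c$ gives (4).

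*Proof of Proposition 3.7.*

**Step 1: normalisation.** Since $\Theta(x_0)\ne0$, the formal matrix $\mu$ has entries in $\mathcal O$ in a suitable frame. Realise it by a smooth skew matrix, using Borel's lemma, and pass to a unitary frame for that almost complex structure. Now $f\otimes\mu$ is flat at $x_0$.

Choose coordinates $x=(x_1,x')\in\mathbb C\times\mathbb C^{n-1}$ centred at $x_0$, with $\theta^j=\mathrm dx_j$ there. By (1), the leading term $p$ of $f$ is a holomorphic homogeneous polynomial, of degree $d$ say. After a unitary change, $p(1,0)\ne0$.

On a cone $|x'|<2c|x_1|$ near $0$, we have $|f|\ge c'|x|^d$. So all derivatives of $\mu$ are $O(|x|^\infty)$ there. Multiply $\mu$ by a cutoff depending on $|x'|/|x_1|$, and change frame once more. We then have:

- $\mu=0$, and hence $\Gamma_j(x,0)=0$, on the cone $\mathcal C=\{|x'|<c|x_1|\}$;
- $f\otimes\mu$ and $\Gamma_j(\cdot,0)$ are flat at $0$.

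Finally, dilate the coordinates and rescale $g$ and $\Omega$. On the ball of radius $3$, we can make the frame close to the standard one, $\Gamma_j$ and $B_j$ small, and $f$ close to $p$, in any prescribed $C^k$ norm. Below, "small" refers to this choice and to the subsequent choice of a radius $r_0$.

**Step 2: a family of discs.** By [NW63], there is a disc $\psi_0$, holomorphic for the almost complex structure of the frame, with $\psi_0(0)=0$. It can be taken smooth on $\bar D$ and $C^2$-close to $z\mapsto(z,0)$. Its image lies in $\mathcal C\cup\{0\}$.

On $\mathcal C$, the structure of the frame is $J$, which is integrable. Choose holomorphic charts $\kappa_t$ centred at $\psi_0(e^{it})$, with differential $(\theta^1,\dots,\theta^n)$ there, depending smoothly and periodically on $t$. Locally in $t$, one composes a fixed chart with affine maps. These choices are patched by a partition of unity in $t$.

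For small $u\in\mathbb C^{n-1}$, we seek a disc $\psi$ and a skew matrix function $w$ on $\bar D$ such that, with $c_i=\bar\theta^i(\psi_*\partial_{\bar z})$,
$$\begin{gathered}\psi_*\partial_{\bar z}=\sum_ic_iL_i(w),\qquad \partial_{\bar z}w=\sum_ic_i\Gamma_i(\psi,w),\\ \Pi\big[\kappa_t(\psi(e^{it}))\big]=(0,u),\qquad \Pi w=0.\end{gathered} \tag{5}$$
These are holomorphic discs in the twistor space. The pair $(\psi_0,0)$ is a solution for $u=0$. The linearisation there is a small perturbation of
$$(\dot\psi,\dot w)\longmapsto\big((\partial_{\bar z}\dot\psi_k-\dot w_{1k})_k,\ \partial_{\bar z}\dot w,\ \Pi\dot\psi,\ \Pi\dot w\big),$$
which is invertible by (2).

The implicit function theorem in $C^{1,\alpha}$ gives solutions $(\psi_u,w_u)$ depending smoothly on $u$. They are jointly smooth in $(z,u)$ up to $\partial D$ by elliptic regularity. At the boundary, one estimates tangential difference quotients by (2) and recovers normal derivatives from the equations.

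Along $u=0$, the differential of $(z,u)\mapsto\psi_u(z)$ is $C^\alpha$-close to the identity. Hence $\zeta=(z,u)$ are coordinates on a neighbourhood
$$X_{r_0}=\bar D\times\{|u|\le r_0\}$$
of $x_0$. On it, $w$ defines a smooth orthogonal almost complex structure $J'$. We shall prove that $J=J'$ near $x_0$.

Put
$$\eta=\mu-w,\qquad G=f\otimes\eta,\qquad m(r)=\max_{X_r}|G|.$$
The function $G$ is smooth. Near $|z|=1$ we have $f\ne0$ and $\eta=-w$, so $\Pi\eta=0$.

The functions $\Gamma_j(\cdot,0)$ and $f\otimes\mu$ are flat along $u=0$. Since $\partial_w\Gamma$ is small, (3) and (5) give $w=O(|u|^\infty)$. Therefore
$$m(r)=O(r^\infty). \tag{6}$$
If $m(r)=0$ for some $r>0$, we are done. Assume otherwise.

**Step 3: error terms.** For a smooth function $\phi$ on $X_{r_0}$, write $\phi=O_s$ if
$$\|\phi\|_{C^k(X_r)}\le C_{k,\delta}\,m(r)^{s-\delta}\quad\text{for all }k,\ \delta>0,\ 0<r\le r_0.$$
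These classes are stable under differentiation and under multiplication by smooth functions. Also $O_1O_1\subset O_2$. We use the following criterion.

$(*)$ *Suppose $\phi$ is smooth and, for some integer $l\ge0$ and every $\delta>0$, we have $|f|^{2l}|\phi|\le C_\delta m(r)^{s-\delta}$ on $X_r$. Then $\phi=O_s$.*

To prove it, let $\zeta\in X_r$ and $t=m(r)^\delta$. By (6), $t\le r$ for small $r$, so $X_r\cap B_t(\zeta)$ contains a ball $B'$ of radius $t/4$.

Let $P_1,P_2$ be the Taylor polynomials at $\zeta$ of $\phi$ and $|f|^{2l}$, of a large degree $b$. The $d$-jet of $f$ vanishes nowhere, so $\sup_{B_t(\zeta)}|P_2|\ge ct^{2ld}$. Equivalence of norms on polynomials of bounded degree, and scaling, give
$$\sup_{B_t(\zeta)}|P_1|\ \sup_{B_t(\zeta)}|P_2|\le C\sup_{B'}|P_1P_2|\le C\big(m(r)^{s-\delta}+t^b\big).$$
Taking $b\ge\max(k,2ld,s/\delta)$, we obtain
$$|\nabla^k\phi(\zeta)|\le Cm(r)^{s-(1+k+2ld)\delta}.$$
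As $\delta$ is arbitrary, $(*)$ follows. In particular, $G=O_1$.

**Step 4: linearised equations.** Write $L'_j=L_j(w)$ and $\tau_j=\tau_j(w)$. Substitute $\mu=w+\eta$ in (1). The second equation gives, by $(*)$,
$$L'_jf=B'_jf+O_1,\qquad B'_j=B_j(x,w)-\operatorname{div}L'_j.$$
The first equation gives, where $f\neq0$,
$$L_j'\eta=\tau_j+C'_j\eta+q_j,\qquad C_j'\eta=\partial_w\Gamma_j(x,w)\eta-\sum_k\eta_{jk}E_kw.$$
Here $q_j$ is a polynomial in $\eta,\nabla\eta$ with no terms of degree below $2$. So $|f|^{2l}|q_j|\le C(|G|+|\nabla G|)^2$ for some $l$. The matrices $B'_j,C'_j$ are smooth and small.

Apply the product rule to $G=f\otimes\eta$, and then $(*)$ to the smooth remainder. We obtain
$$L'_jG=f\otimes\tau_j+(B'_j\otimes1+1\otimes C'_j)G+O_2.$$
Thus $f\otimes\tau_j=O_1$, and $(*)$ gives $\tau_j=O_1$.

We next show that $\zeta$ are holomorphic coordinates for $J'$ up to $O_1$. The $(0,1)$-vectors of $J'$ have a frame
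$$Y_j=\partial_{\bar\zeta_j}+\sum_k\beta_{jk}\partial_{\zeta_k},\qquad Y_1=\partial_{\bar z}.$$
The Nijenhuis tensor of $J'$ is $O_1$. Computing $[Y_1,Y_j]$ therefore gives $\partial_{\bar z}\beta_{jk}=O_1$.

On the boundary, $Y_j\kappa_t=O_1$, because $\kappa_t$ is $J$-holomorphic and $w=O_1$ there. For $j\ge2$, the boundary condition in (5) gives $\Pi[\partial_{\bar\zeta_j}\kappa_t]=0$. Hence
$$\Pi\Big[\sum_k\beta_{jk}\partial_{\zeta_k}\kappa_t\Big]=O_1.$$
The matrix $(\partial_{\zeta_k}\kappa_t)$ is $C^\alpha$-close to the identity along the circle. By (3) and $(*)$, we get $\beta_{jk}=O_1$.

Expressing the $Y_j$ in terms of the $L'_i$, we arrive at
$$\begin{aligned}\partial_{\bar\zeta_j}f&=\mathsf B_jf+O_1,\\ \partial_{\bar\zeta_j}G&=f\otimes\sigma_j+(\mathsf B_j\otimes1+1\otimes\mathsf C_j)G+O_2,\end{aligned} \tag{7}$$
and, near $|z|=1$,
$$\partial_{\bar\zeta_j}\eta=\sigma_j+\mathsf C_j\eta+O_2. \tag{8}$$
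The matrices $\mathsf B_j,\mathsf C_j$ are smooth and small, and $\sigma_j=O_1$. The second equation of (5) says that $\sigma_1=0$.

**Step 5: an estimate without loss in the exponent.** We prove that, for small $r$ and $j\geq2$,
$$|\partial_{\bar\zeta_j}G|\le Cm(r)\quad\text{on }X_r. \tag{9}$$
In this step, norms are taken on a single disc $\bar D\times\{u\}$ with $|u|\le r$. Constants do not depend on $u$ or $r$.

On $\partial D$, $\eta$ has only negative modes and $f$ is smooth. So the Fourier coefficients of $\Pi G$ decay rapidly, and $\|\Pi G\|_{C^k}\le C_km(r)$. By (2) and (7) with $j=1$,
$$\|G\|_{C^{k+1,\alpha}}\le C_k\big(\|G\|_{C^{k,\alpha}}+m(r)\big).$$
Interpolation yields
$$\|G\|_{C^k}\le C_km(r)\quad\text{for all }k. \tag{10}$$

Put $\rho_j=\partial_{\bar z}\sigma_j-\mathsf C_1\sigma_j$, which is $O_1$. Compute $\partial_{\bar z}\partial_{\bar\zeta_j}G$ in both orders using (7). The terms $(\mathsf B_1f)\otimes\sigma_j$ cancel, leaving
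$$f\otimes\rho_j=\mathsf F_jG+O_2$$
for a smooth matrix $\mathsf F_j$. By (10), $\|f\otimes\rho_j\|_{C^d}\le Cm(r)$.

We now divide by $f$. Choose a covector $\xi_0$ with $\xi_0(p(1,0))=1$, and solve $\xi=\xi_0-T(\xi\mathsf B_1)$. Then $\xi$ is close to $\xi_0$, is bounded in every $C^k$, and satisfies $\partial_{\bar z}\xi=-\xi\mathsf B_1$. The function
$$h=\xi f-T\partial_{\bar z}(\xi f)$$
is holomorphic. By (7), it differs from $\xi f$ by at most $C_{k,\delta}m(r)^{1-\delta}$ in $C^k$. Hence $\|h\rho_j\|_{C^d}\le Cm(r)$.

Moreover, $h$ is uniformly close to $z^d$. By Rouché's theorem, $h=U\prod_{i=1}^d(z-z_i)$, with $|z_i|<\frac12$ and $U^{\pm1}$ bounded in $C^d$. Applying (4) $d$ times gives $|\rho_j|\le Cm(r)$.

Finally, $\Pi\partial_{\bar\zeta_j}\eta=0$ for $j\ge2$. So (8) and (10) give $\|\Pi\sigma_j\|_{C^\alpha}\le Cm(r)$. As $\mathsf C_1$ is small, (3) implies $|\sigma_j|\le Cm(r)$. Now (9) follows from (7).

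**Step 6: unique continuation.** Fix a small $r_1$, and set
$$M_k=\sup_{0<r\le r_1}\frac{m(r)}{r^k}=\sup_{X_{r_1}\setminus\{u=0\}}\frac{|G(z,u)|}{|u|^k}.$$
This is finite by (6). For $z\in\bar D$ and a unit vector $e$, consider $\phi(\lambda)=\lambda^{-k}G(z,\lambda e)$ on $|\lambda|\le r_1$. By (9), $|\partial_{\bar\lambda}\phi|\le CM_k$, with $C$ independent of $k$.

Subtract the Cauchy transform of $\partial_{\bar\lambda}\phi$ and apply the maximum principle. This gives
$$M_k\le m(r_1)r_1^{-k}+Cr_1M_k.$$
Choose $r_1$ with $Cr_1\le\frac12$. Then $m(r)\le2m(r_1)(r/r_1)^k$ for every $k$, so $m(r)=0$ for $r<r_1$.

Thus $J=J'$ near $x_0$ on the dense set $\{f\ne0\}$, and hence off $Z$. ∎

### 3.6 Finish up

*Proof of Theorem 3.1.* The set $Z$ is nowhere dense, so continuous extensions are unique. Smooth extensions are compatible and integrable by continuity. Let $S$ be the complement of the largest open set to which $\tilde J_a$ extends smoothly.

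Work in a ball as in Lemma 3.4. By Proposition 3.7, $I\ne\mathcal O$ at every point of $S$. Corollary 3.6 therefore gives $S=\varnothing$ for $n\le3$.

For any $n$, let $W$ be a submanifold of codimension at most $3$. By Corollary 3.6 and Lemma 3.3, $S\cap W$ lies in countably many hypersurfaces of $W$. Start with $W=M$ and apply this four times. ∎

### 3.7 Counterexamples

The example of [Cao26, §4.1] on $\mathbb C^2\times\mathbb R^4$ has singular set $\{0\}\times\mathbb R^4$. Take its product with the standard volume form of $\mathbb C^{n-4}$. This shows that, for every $n\ge4$, the set $S$ can be a submanifold of codimension exactly $4$.

For $n=3$, the extension need not depend continuously on the form, in contrast with [Cao26, Theorem 3.3]. On flat $\mathbb C^3$, consider the closed $\mathbb R^2$-valued parascalar forms
$$a_\varepsilon=\mathrm dz\wedge(z\,\mathrm du_1+\varepsilon\,\mathrm d\bar u_2)\wedge(z\,\mathrm du_2-\varepsilon\,\mathrm d\bar u_1).$$
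They induce warped product structures of the type studied in [BSV11]. The limit $a_0$ induces the standard structure. For every $\varepsilon\ne0$, however, the $(1,0)$-forms along $z=0$ are spanned by $\mathrm dz,\mathrm d\bar u_1,\mathrm d\bar u_2$.

## 4 Four-dimensional case, or quaternionic case

### 4.1 Introduction

An *almost quaternion-Hermitian structure* $(g,Q)$ on a $4N$-manifold consists of a metric and a bundle $Q$ locally spanned by orthogonal complex structures $I_1,I_2,I_3$ satisfying the quaternion relations. Every oriented Riemannian $4$-manifold has one. We do not assume that $Q$ is parallel.

Write $I_b=\sum b_iI_i$ and $\omega^i=g(I_i\cdot,\cdot)$. Identify a $V$-valued form $a=\sum a_i\omega^i$ with $(a_i)\in V\otimes\mathbb R^3$. As in [Cao26, Definition 3.1], it is *parascalar* if pointwise
$$a=v\otimes\epsilon+\bar v\otimes\bar\epsilon,\qquad \langle v,v\rangle=0,\qquad\epsilon=e_1+ie_2,$$
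with $e_1,e_2\in\mathbb R^3$ orthonormal. Its induced structure is $\pm J$, where $J=I_\nu$ and $\nu=e_1\times e_2$.

**Theorem 4.1.** *Let $(g,Q)$ be locally Lipschitz and $A$ locally bounded. Let $a\in W^{1,2}_{\rm loc}$ be parascalar, with $\mathrm d_A^*a=0$ and with no zero of infinite order.*

1. *$\tilde J_a$ extends uniquely to $M$, and is of class $W^{1,p}_{\rm loc}$ for all $p<\infty$.*
2. *If $(g,Q)$ is smooth, or $C^{k,\alpha}$ with $k\ge1$ and $0<\alpha<1$, then so is the extension, whatever the regularity of $A$.*
3. *If $N=1$ or $Q$ is parallel, the Nijenhuis tensor of the extension vanishes almost everywhere.*

*The assumption on zeros follows from $a\not\equiv0$ if $N=1$. It also follows for any $N$ if $(g,Q)$ is $C^{1,1}$ and $A$ is locally Lipschitz.*

This contains [Cao26, Theorem 3.2], which is not used in the proof.

**Organisation of section.** Subsection 4.2 gives an equation for $\nu$ and an energy inequality. Subsection 4.3 describes $a$ near its zeros. The proof is completed in subsection 4.4.

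### 4.2 First step of proof: An energy inequality

Put $\mathcal Db=\sum I_i\nabla b_i$ and $\xi_i=(\mathrm d^*\omega^i)^\sharp$. The equation for $a$ is
$$\sum_iI_i\nabla^Aa_i=\sum_i\xi_i\otimes a_i, \tag{11}$$
so $|\mathcal Da|\le C|a|$. If $\mathcal D_0$ is obtained by freezing coefficients, then $\mathcal D_0^*\mathcal D_0$ is the Laplacian. Interior $L^p$ estimates give $a\in W^{1,p}_{\rm loc}$ for all $p<\infty$. In particular, $a$ is continuous.

Off $Z$, pair (11) with $\bar v$. The terms coming from $\bar v\otimes\bar\epsilon$ disappear because $\bar v$ is null. Since $JI_\epsilon=-iI_\epsilon$, the image of $I_\epsilon$ is $T^{0,1}$. Also $\nabla\epsilon\equiv-(\epsilon\cdot\nabla\nu)\nu$ modulo $\epsilon$. Taking $(1,0)$-parts therefore gives
$$(\epsilon\cdot\nabla\nu)^{1,0}=i\Big(\sum_j\epsilon_j\xi_j\Big)^{1,0}.$$
Equivalently,
$$\nu\times\nabla\nu+I_\nu\nabla\nu=\sigma(x,\nu), \tag{12}$$
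where $\sigma$ is bounded, is smooth in $\nu$, is linear in the $\xi_i$, and does not involve $A$.

**Lemma 4.2.** *Suppose $Z$ lies in a countable union of Lipschitz submanifolds of codimension $2$. Then on every small ball $B$, $\pm\nu$ has a lift $\nu\in W^{1,2}(B,S^2)$. For $c\in\mathbb R^3$ with $|c|\le1$, and compactly supported Lipschitz $\chi$, it satisfies*
$$\int\chi^2|\nabla\nu|^2\le C\int\big(|\nabla\chi|^2|\nu-c|^2+\chi^2\big). \tag{13}$$

*Proof.* Let $X_j=e_j\cdot\nabla\nu$ for $j=1,2$. Equation (12) says that $X_2-JX_1$ is bounded. Since $\mathcal D\nu=I_{e_1}X_1+I_{e_2}X_2$, the parallelogram law gives
$$|\mathcal D\nu|^2=2|\nabla\nu|^2-|X_2-JX_1|^2\ge2|\nabla\nu|^2-C.$$

For $i\ne j$, the form $g(I_i\cdot,I_j\cdot)$ is skew and Lipschitz. Integrating the mixed terms of $|\mathcal Db|^2$ by parts gives, for compactly supported $b\in W^{1,2}$,
$$\int|\mathcal Db|^2\le\int|\nabla b|^2+C\int|b||\nabla b|.$$
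Take $b=\chi(\nu-c)$. Young's inequality gives (13) whenever this $b$ is defined and lies in $W^{1,2}$.

The integration by parts is quadratic in $b$. By a partition of unity, it is also valid when $b$ is defined only up to sign. Hence (13) holds with $c=0$ for $\chi$ supported off $Z$, without a choice of lift.

The set $Z$ has $\sigma$-finite $\mathcal H^{4N-2}$-measure, and so has zero $2$-capacity [EG92, §4.7]. We can thus cut it off using functions with Dirichlet energy tending to zero. It follows that $\pm\nu\in W^{1,2}(B,\mathbb{RP}^2)$.

A $W^{1,2}$ map from a ball to a closed manifold lifts in $W^{1,2}$ to the universal cover [BC07]. This gives $\nu$, to which the preceding argument applies with any $c$. ∎

### 4.3 $a$ near the zero locus

**Lemma 4.3.** *Suppose $(g,Q)$ is constant on $\mathbb R^{4N}$. Let $P\ne0$ be a parascalar homogeneous polynomial with $\mathcal DP=0$. Then $P=f\otimes\epsilon_0+\bar f\otimes\bar\epsilon_0$, where $\epsilon_0$ is constant and $f$ is holomorphic for the corresponding $I_{\nu_0}$.*

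*Proof.* The zero locus of $P$ is algebraic. It contains no hypersurface, since the leading term at a generic point of one would contradict the injectivity of the symbol of $\mathcal D$. Lemma 4.2 therefore applies, and
$$\Omega=v\otimes\epsilon=\tfrac12(P+i\nu\times P)$$
lies in $W^{1,2}$ on a ball about $0$.

As in [Cao26, §3.4], we have $\mathcal D\Omega=0$ off the zeros. Its pairing with $v$ vanishes because $v$ is null. Its pairing with $\bar v$ then vanishes because $\mathcal DP=0$. Its component orthogonal to $v,\bar v$ takes values in $T^{0,1}$ and is the negative of its conjugate, so it vanishes too. Thus $\Omega$ is harmonic. As $|\Omega|=|P|/\sqrt2$, it is a homogeneous polynomial.

Near a point where $P\ne0$ and $\nu=\nu_0$, write
$$\Omega=f\otimes(\epsilon_0+2\mu\nu_0-\mu^2\bar\epsilon_0),$$
where $f$ is a polynomial. Let $X$ be a constant $(1,0)$-vector for $I_{\nu_0}$, and put $Y=I_{\epsilon_0}X/(2i)$. Pairing $\mathcal D\Omega=0$ with $X$ and $Y$ gives
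$$Yf+X(f\mu)=0,\qquad Y(f\mu)+X(f\mu^2)=0.$$
With $L=Y+\mu X$ and $\lambda=X\mu$, we obtain $L\mu=0$, $Lf=-\lambda f$ and $L\lambda=-\lambda^2$. Therefore
$$L^kf=(-1)^kk!\,\lambda^kf,$$
which is the flat form of an identity in [Cao26, §3.5].

Since $L\mu=0$, the left side vanishes for $k>\deg f$. So $X\mu=Y\mu=0$ for every $X$. Hence $\mu=0$ and $Yf=0$ near the chosen point. The conclusion follows by analyticity. ∎

**Lemma 4.4.** *At each $x_0\in Z$, we have $a(x_0+y)=P(y)+o(|y|^d)$, where $P$ has degree $d$ and is as in Lemma 4.3. Moreover, $Z$ satisfies the assumption of Lemma 4.2.*

*Proof.* The expansion follows by the method of Bers [Ber55]. Take $x_0=0$, and set
$$\gamma=\sup\{s:a=O(|x|^s)\}<\infty.$$
Choose a noninteger $s\in(\gamma-1,\gamma)$ and $p>4N$. The function $F=\mathcal D_0a$ satisfies $|F|\le C(|x||\nabla a|+|a|)$. By the scaled interior estimate, its $L^p$-mean on $B_r$ is $O(r^s)$.

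Solve $\mathcal D_0^*\mathcal D_0b=\mathcal D_0^*F$ using the gradient of the Newton kernel, with its Taylor polynomial of degree $\lfloor s\rfloor+1$ subtracted. This gives $b=O(|x|^{s+1})$, and $a-b$ is harmonic.

As $s+1>\gamma$, the harmonic function $a-b$ has order exactly $\gamma$. So $\gamma=d$ is an integer. The leading term $P$ is parascalar because the parascalar cone is closed. It satisfies $\mathcal D_0P=0$ because $s>d-1$.

By Lemma 4.3, there is a real $2$-plane on which $P$ vanishes only at $0$. Near $x_0$, the set $Z$ therefore misses an open cone about this plane. A set with this property at each of its points lies in countably many Lipschitz graphs of codimension $2$ [Fed69, 3.3.5]. ∎

### 4.4 Finish up

*Proof of Theorem 4.1.* Take the lift $\nu$ given by Lemmas 4.2 and 4.4. We use a blow-up argument of the kind in [Eva91]. Define
$$\mathcal E(x,r)=r+\frac1{|B_r|}\int_{B_r(x)}|\nu-\nu_{x,r}|^2,$$
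where $\nu_{x,r}$ is the mean of $\nu$ on the ball. We claim that there are $\kappa,\varepsilon>0$ such that, locally,
$$\mathcal E(x,r)\le\varepsilon\quad\Longrightarrow\quad\mathcal E(x,\kappa r)\le\tfrac12\mathcal E(x,r). \tag{14}$$

Suppose this fails for a fixed $\kappa<\frac14$, along a sequence with $\mathcal E_j=\mathcal E(x_j,r_j)\to0$. By (13), the maps
$$\phi_j(y)=\mathcal E_j^{-1/2}\big(\nu(x_j+r_jy)-\nu_{x_j,r_j}\big)$$
are bounded in $W^{1,2}(B_{1/2})$. Pass to a subsequence converging weakly in $W^{1,2}$ and strongly in $L^2$ to some $\phi$, with $\nu_{x_j,r_j}\to c\in S^2$.

We have $r_j\mathcal E_j^{-1/2}\to0$. Equation (12) and $|\nu|=1$ thus give
$$c\cdot\nabla\phi=0,\qquad c\times\nabla\phi+I_c\nabla\phi=0.$$
These are the Cauchy–Riemann equations with constant coefficients. So $\phi$ has a uniform gradient bound on $B_{1/4}$, and
$$\limsup_j\frac{\mathcal E(x_j,\kappa r_j)}{\mathcal E_j}\le\kappa+C\kappa^2.$$
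For small $\kappa$ this is a contradiction, which proves (14).

Now let $x_0\in Z$. By (13), the maps $y\mapsto\nu(x_0+ry)$ are bounded in $W^{1,2}(B_1)$. By Lemmas 4.3 and 4.4, every subsequential limit takes values in $\{\pm\nu_0\}$, and is therefore constant. Hence $\mathcal E(x_0,r)\to0$.

For a suitable fixed $r$, it follows that $\mathcal E(x,r)\le\varepsilon$ at all nearby $x$. Iterating (14) and applying Campanato's criterion shows that $\nu$ is Hölder continuous near $x_0$.

In a chart of $S^2$, (12) is now a first-order system with injective symbol, continuous coefficients and bounded right side. The $L^p$ and Schauder estimates give assertions 1 and 2. Uniqueness holds because $Z$ is nowhere dense.

For assertion 3, note that $Q$ is automatically parallel when $N=1$. If $Q$ is parallel, then at almost every point we can choose a frame with $\nabla I_i=0$ there. Equation (12) becomes $\nabla_{JX}J=J\nabla_XJ$, which is equivalent to the vanishing of the Nijenhuis tensor.

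It remains to justify the statement about zeros. For $N=1$, the components of $a$ are self-dual, so $|\mathrm da|+|\mathrm d^*a|\le C|a|$. Strong unique continuation holds for this inequality with a Lipschitz metric [AKS62]. In the second case, applying $\mathcal D^*$ to (11) gives $|\Delta_ga|\le C(|a|+|\nabla a|)$. Strong unique continuation holds for this inequality with Lipschitz leading coefficients [Hör85, Theorem 17.2.6]. Both results apply to vector-valued forms or functions, by summing their Carleman estimates over the components. ∎

## 5 Implications for Vafa–Witten equation

The Vafa–Witten equation includes $\mathrm d_A^*a=0$. Suppose that a solution on an oriented $4$-manifold with Lipschitz metric has $A\in L^\infty_{\rm loc}$, and that $a\in W^{1,2}_{\rm loc}$ is nontrivial and parascalar. Theorem 4.1 then gives a compatible $\mathbb Z_2$-complex structure of class $W^{1,p}_{\rm loc}$ on the whole manifold. So passing to Lipschitz metrics does not avoid the obstruction found in [Cao26, §5].

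In real dimension $6$, the structures $J$ and $-J$ induce opposite orientations. By Theorem 3.1, a smooth oriented Riemannian $6$-manifold carrying a nontrivial closed compatible parascalar $(3,0)$-form is therefore a Hermitian complex manifold. This applies to any six-dimensional variant of the equation that imposes these conditions on $a$.

**Discussions.** Two refinements are not addressed here. The proof of Proposition 3.7 uses infinite differentiability, and we do not know whether finite differentiability suffices in complex dimension $3$. For $n\ge4$, we do not know whether the $\sigma$-finite measure $\mathcal H^{2n-4}$ on $S$ is locally finite.
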